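\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Gaudin--Jastrow ansatz for trapped one-dimensional bosons, exact at zero and infinite repulsion and for large particle numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the pair-correlation ansatz for $N$ bosons with contact repulsion $g$ in a smooth one-dimensional trap of general shape. The new family is built from functions of one and two variables, contains every pair product, and encodes the contact condition exactly. It is exact at $g=0$ and at $g=\infty$ for every $N$ and every trap. We prove that its energy error is at most $C\min(g^4,g^{-4})$ and that, under a mild condition on the force, its relative error vanishes as $N\to\infty$, uniformly in $g$. At strong repulsion no pair product can match this accuracy. For $N\ge3$ the error of the best one stays above a positive constant, unless the trap is harmonic or a tilted Razavy potential tuned to $N$. In these two cases it is at least $c\,g^{-2}$.
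\end{abstract}

\section*{Introduction}

The ground state of one-dimensional bosons with contact repulsion is known at every coupling on a ring \cite{LL} and in a box \cite{Gaudin}. In a general trap it is known only at vanishing and at infinite repulsion \cite{Girardeau}. Between these limits, explicit trial functions are a main source of information about the structure of the state.

The most popular trial functions are products over pairs. They were developed for nearly harmonic traps in Refs.~\cite{Brouzos,KPS}. Ko\'scik, Kuro\'s, Pieprzycki and Sowi\'nski \cite{KKPS} adapted them to other shapes by letting the pair factor depend on both positions separately. Their ansatz obeys the contact condition and is exact at $g=0$. At $g=\infty$ it is exact for two particles or in a harmonic trap, and elsewhere it was tested numerically for $N\le4$. Very recently, Hryniuk, Pa\'ntak and Rz\c{a}\.zewski \cite{HPR} optimized a pair product in a harmonic trap. They found agreement within $0.15\%$ with extrapolated diagonalization for a few atoms, and within $1.8\%$ with the local-density energy for $10^3$ atoms.

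Several approaches go beyond pair products. The interpolatory ansatz \cite{Andersen,Lindgren} superposes the two limiting states, but in general it violates the contact condition. Neural-network states \cite{Bedaque,Luhanko} are flexible, and the evidence for their accuracy is numerical. Closest to the present work are Refs.~\cite{Buljan,Jukic}, where Gaudin's Fermi--Bose operator \cite{GaudinBook} is applied to the harmonic Slater determinant. As noted there, the result approximates the ground state only if the commutator of this operator with the trap can be neglected.

In this work we combine Gaudin's operator with a pair product, let the two share the coupling, and cancel the leading commutator by pair functions. We prove error bounds for the resulting family at weak repulsion, at strong repulsion and for large $N$. We then prove lower bounds for all pair products. They show that the gain at strong repulsion cannot be obtained by any better choice of the functions in Refs.~\cite{Brouzos,KPS,KKPS,HPR}.

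Some of the tools are borrowed. Pair functions come from atomic perturbation theory \cite{Sinanoglu}, and the energy to first order in $1/g$ is known \cite{Paraan,Volosniev}. For large $N$ we use a division into boxes, as in the derivation of the local-density energy by Lieb, Seiringer and Yngvason \cite{LSY}. The classification of exceptional traps uses the algebra of quasi-exactly solvable potentials \cite{Turbiner,GKO}.

\section{Formulation of the problem}

In units $\hbar=m=1$ the Hamiltonian of $N\ge2$ bosons is
\begin{equation}
{\cal H}={\cal H}_0+g\sum_{i<j}\delta(x_i-x_j),\qquad
{\cal H}_0=\sum_i h_i,\qquad h=-\tfrac12\partial_x^2+V(x),
\end{equation}
with $0\le g\le\infty$. By a \emph{trap} we mean a smooth $V\ge0$ that tends to infinity as $|x|\to\infty$, such that $V$ and each of its derivatives grow at most exponentially. This includes the double wells of Ref.~\cite{KKPS},
\begin{equation}\label{dw}
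V(x)=x^2/2+\lambda\,\e^{-x^2/2\delta^2}-\xi x+\mathrm{const}.
\end{equation}
The orbitals of $h$ are $\varphi_0,\varphi_1,\dots$, with energies $0<e_0<e_1<\dots$.

A bosonic function is fixed by its values in the sector $x_1<\dots<x_N$. Let $W_j$ be the wall $x_j=x_{j+1}$ and let $d_j=\partial_{j+1}-\partial_j$. The energy is $E[\psi]=q_g(\psi,\psi)/\|\psi\|^2$, where
\begin{equation}
q_g(\eta,\psi)=\int_{\rm sector}\Big[\tfrac12\nabla\bar\eta\cdot\nabla\psi+\sum_iV(x_i)\,\bar\eta\psi\Big]
+\frac g2\sum_j\int_{W_j}\bar\eta\psi .
\end{equation}
The wall integrals run over the $N-1$ independent coordinates. For $g=\infty$ they are replaced by the requirement that the functions vanish on the walls. Eigenfunctions obey the contact condition \cite{LL}
\begin{equation}\label{contact}
d_j\psi=g\psi\quad\text{on }W_j .
\end{equation}

We write $E=E(g)$ for the ground-state energy and $\Psi_g$ for the normalized nonnegative ground state. Then $\Psi_0\propto\prod_i\varphi_0(x_i)$ and $\Psi_\infty\propto|S|$, where $S=\det[\varphi_n(x_j)]_{0\le n<N,\,1\le j\le N}$ \cite{Girardeau}. Signs are chosen so that $S>0$ in the sector. Positive constants $c,C$ never depend on $g$. They may depend on $V$ and, unless stated otherwise, on $N$.

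\section{Variational ansatz}

A \emph{pair product} is any function
\begin{equation}\label{J}
J=\prod_i\varphi(x_i)\prod_{i<j}\Phi(x_i,x_j),\qquad \Phi(x,y)=\Phi(y,x),
\end{equation}
with measurable $\varphi$ and $\Phi$. Let $E_{\rm pair}(g)$ be the infimum of the energy over all of them. We propose the larger family given in the sector by
\begin{equation}\label{ansatz}
\Psi=J\cdot(GF),\qquad
G=\prod_{i<j}(\alpha+\partial_j-\partial_i)\,\big[1+\beta(\partial_i+\partial_j)\big].
\end{equation}
Here $\alpha\in[0,\infty]$ and $\beta\ge0$, and for $\alpha=\infty$ the first bracket is omitted. The function $F$ is a Slater determinant with pair corrections,
\begin{equation}\label{F}
F=D+\sum_{m<n}D_{mn}[f_{mn}],\qquad D=\det[u_n(x_j)].
\end{equation}
The orbitals $u_0,\dots,u_{N-1}$ are smooth, and the $f_{mn}(x,y)$ are smooth and antisymmetric. To form $D_{mn}[f]$, expand $D$ along the rows $m,n$ and replace each minor
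\[
(u_m\wedge u_n)(x_i,x_j)=u_m(x_i)u_n(x_j)-u_n(x_i)u_m(x_j)
\]
by $f(x_i,x_j)$. The result is antisymmetric in all $N$ variables.

The contact condition is easy to impose. Write $GF=(\alpha+d_j)\tilde F$. The product of the other factors of $G$ is invariant under $x_j\leftrightarrow x_{j+1}$, so $\tilde F$ is odd under this exchange. On $W_j$ this gives $GF=d_j\tilde F$ and $d_j(GF)=\alpha\,GF$. Hence (\ref{contact}) holds for every $F$ whenever $J$ is differentiable up to the walls and
\begin{equation}
(\partial_y-\partial_x)\Phi=(g-\alpha)\Phi\quad\text{at }y=x^+ .
\end{equation}
The parameter $\alpha$ thus divides the coupling between the two factors.

For $\alpha=\beta=0$, $u_n=x^n$ and $f_{mn}=0$, the function $GF$ is a nonzero constant, so every pair product belongs to the family. For $\alpha=\infty$, $\beta=0$, $J=1$ and $F=S$, we recover $\Psi_\infty$. Let $E_{\rm G}(g)$ be the infimum of the energy over the family. Since every symmetric function of two variables is a pair product, part (a) of the following theorem is already proved.

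\begin{theorem}\label{T1}
Let $V$ be a trap.

\noindent{\rm(a)} $E\le E_{\rm G}\le E_{\rm pair}$. Moreover, $E_{\rm G}=E$ if $g=0$, if $g=\infty$, or if $N=2$.

\noindent{\rm(b)} For all $g$,
\begin{equation}\label{main}
E_{\rm G}(g)-E(g)\le C\min(g^4,g^{-4}).
\end{equation}
For small and for large $g$ this is achieved by the parameter-free states {\rm(\ref{weak})} and {\rm(\ref{strong})}, which obey {\rm(\ref{contact})} exactly. After normalization they differ from $\Psi_g$ in norm by $O(g^2)$ and $O(g^{-2})$, respectively.

\noindent{\rm(c)} Suppose that $|V'|\le(V+\mu)/L$ for some $\mu,L>0$. Then for all $N$, $g$ and $\ell>0$,
\begin{equation}\label{boxbound}
E_{\rm G}-E\le\frac{\pi\sqrt{2NE}}{\ell}+\frac{\pi^2N}{2\ell^2}+(\e^{\ell/L}-1)(E+N\mu),
\end{equation}
and
\begin{equation}\label{uniform}
\lim_{N\to\infty}\ \sup_{0\le g\le\infty}\frac{E_{\rm G}-E}{E}=0 .
\end{equation}
If $|V'|\le C\sqrt{1+V}$ and $1+V\ge cx^2$, as for the traps {\rm(\ref{dw})}, the supremum is at most $C_VN^{-1/7}$, where $C_V$ depends only on $V$.
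\end{theorem}

The second theorem gives the corresponding limits of pair products.

\begin{theorem}\label{T2}
Let $V$ be a trap and $N\ge3$.

\noindent{\rm(a)} $E_{\rm pair}(g)>E(g)$ for $0<g<\infty$.

\noindent{\rm(b)} $E_{\rm pair}(\infty)=E(\infty)$ if and only if, up to a translation and an additive constant, $V$ is harmonic or
\begin{equation}\label{razavy}
V(x)=\frac{\kappa^2}{2}\big[(A\sinh\kappa x-B)^2-NA\cosh\kappa x\big],\qquad A,\kappa>0,\quad B\in\mathbb R .
\end{equation}

\noindent{\rm(c)} For $g\ge1$ one has $E_{\rm pair}-E\ge c\,g^{-2}$ in the traps of part {\rm(b)}, and $E_{\rm pair}-E\ge c$ in every other trap.
\end{theorem}

In particular, in every trap (\ref{dw}) with $\lambda\ne0$, the ansatz (\ref{ansatz}) replaces a nonvanishing strong-coupling error by $O(g^{-4})$.

\section{Validation method}

We compare trial functions with the exact state analytically, using the following standard facts \cite{Kato,GT,Agmon}.

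The spectrum is discrete and the ground state is simple. It is smooth and positive in the sector, and smooth up to the \emph{simple} wall points, where only two coordinates coincide. By Hopf's lemma it is positive at these points if $g<\infty$, and it vanishes there to exactly first order if $g=\infty$.

The forms $q_g$ increase with $g$ and the resolvents are compact. The eigenvalues and $\Psi_g\in L^2$ are therefore continuous on $[0,\infty]$, and the gap has a lower bound $\Delta>0$ independent of $g$. Put $\|\psi\|_g^2=q_g(\psi,\psi)$, and let $\psi^\perp$ be the part of $\psi$ orthogonal to $\Psi_g$. Then
\begin{equation}\label{gap}
\Delta\|\psi^\perp\|^2\le(E[\psi]-E)\,\|\psi\|^2\le\|\psi^\perp\|_g^2,\qquad
\|\psi^\perp\|_g\le\|\psi\|_g .
\end{equation}
The trace inequality gives
\begin{equation}\label{trace}
\|\psi\|_g\le C\sqrt{1+g}\,\|\psi\|_0 ,
\end{equation}
whereas $\|\psi\|_g=\|\psi\|_0$ if $\psi$ vanishes on the walls.

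Finally, let $X^m$ consist of the functions on the whole space whose derivatives up to order $m$ are square integrable with every weight $\e^{k|x|}$. An estimate in $X^m$ is meant for each fixed weight, and an estimate in $X^1$ controls $\|\cdot\|_0$. Agmon's estimate and elliptic regularity show that, for $f$ in the domain of ${\cal H}_0$ and real $z$,
\begin{equation}\label{reg}
({\cal H}_0-z)f\in X^m\quad\Longrightarrow\quad f\in X^{m+2}.
\end{equation}
This holds for any number of particles. In particular, the orbitals belong to every $X^m$.

\section{Weak repulsions}

Here the pair factor suffices, provided it is chosen correctly. Put $p=\varphi_0'/\varphi_0$ and
\[
{\cal L}=-\tfrac12(\partial_x^2+\partial_y^2)-p(x)\partial_x-p(y)\partial_y,\qquad
s=\tfrac12\sgn(x-y)\,[p(x)-p(y)].
\]
With the weight $\varphi_0(x)^2\varphi_0(y)^2$, the operator ${\cal L}$ is unitarily equivalent to $h_x+h_y-2e_0$. Hence ${\cal L}\theta=s-\langle s\rangle$ has a unique solution of mean zero. It is symmetric, and it is of class $C^2$ because $s$ is locally Lipschitz. The state
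\begin{equation}\label{weak}
\Psi=\prod_i\varphi_0(x_i)\prod_{i<j}\Big(1+\frac g2|x_i-x_j|\Big)\big(1+g\,\theta(x_i,x_j)\big)
\end{equation}
therefore obeys (\ref{contact}).

We first control the growth of $\theta$. The equation $p'=2(V-e_0)-p^2$ shows that $p$ grows at most exponentially, since otherwise it would blow up at a finite point. Together with $\varphi_0\in L^2$, it also gives $p(x)\sgn x\to-\infty$. Take $w=\cosh kx+\cosh ky$ with $k$ large. Then $|s-\langle s\rangle|\le Cw$, and ${\cal L}w\ge w$ outside a compact set. For large $C'$ the functions $\pm\theta-C'w$ are negative on this set and are subsolutions outside it. Testing with their positive parts gives $|\theta|\le C'w$. Interior estimates on discs of exponentially small radius then bound $\nabla\theta$ by an exponential as well.

It follows that (\ref{weak}) is a polynomial in $g$ with coefficients in $X^1$. Up to normalization its linear term is $g\Psi'$, where $\Psi'=\Psi_0\sum_{i<j}\phi(x_i,x_j)$ and $\phi=\frac12|x-y|+\theta$. Since ${\cal L}\phi=-\delta(x-y)-\langle s\rangle$,
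\[
({\cal H}_0-Ne_0)\Psi'=\Big[\mathrm{const}-\sum_{i<j}\delta(x_i-x_j)\Big]\Psi_0 .
\]
This is the first-order equation of analytic perturbation theory for forms \cite{Kato}, which applies by (\ref{trace}). Thus (\ref{weak}) differs from a multiple of $\Psi_g$ by $O(g^2)$ in the form norm. By (\ref{gap}), its energy error is $O(g^4)$.

\section{Strong repulsions}\label{sec:strong}

Put $a=1/g$ and
\[
Y=\sum_{i<j}(\partial_j-\partial_i)=\sum_j(2j-N-1)\partial_j,\qquad
U(x,y)=\sgn(y-x)\,[V'(y)-V'(x)].
\]
In the sector $[{\cal H}_0,Y]=-{\cal U}$, where ${\cal U}=\sum_{i<j}U(x_i,x_j)$. This is a two-body operator, so it can be compensated by solving two-body problems.

For $0\le m<n<N$, let $\Pi_{mn}$ project off the eigenspace of $h_x+h_y$ with eigenvalue $e_m+e_n$. Let $f_{mn}=\Pi_{mn}f_{mn}$ solve
\begin{equation}\label{pairfun}
(h_x+h_y-e_m-e_n)f_{mn}=\Pi_{mn}\big(U\,\varphi_m\wedge\varphi_n\big).
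\end{equation}
These functions are antisymmetric and independent of $g$. The right side lies in $X^1$, so $f_{mn}\in X^3$ by (\ref{reg}). Put $\chi=\sum_{m<n}S_{mn}[f_{mn}]\in X^3$. Define $\chi_a$ in the same way, after convolving each $f_{mn}$ with a smooth, compactly supported radial mollifier of width $a$. Our trial state is
\begin{equation}\label{strong}
\Psi=\prod_{i<j}\big[1+a(\partial_j-\partial_i)\big]\,(S+a\chi_a).
\end{equation}
It has the form (\ref{ansatz}) with $\alpha=g$, $\beta=0$ and constant $J$, so it obeys (\ref{contact}).

\paragraph{The equation for $\chi$.}
We have ${\cal U}S=\sum_{m<n}S_{mn}[U\varphi_m\wedge\varphi_n]$. The parts removed by $\Pi_{mn}$ contribute antisymmetric eigenfunctions of ${\cal H}_0$ with eigenvalue $E(\infty)$. All such functions are multiples of $S$. Therefore
\begin{equation}\label{chi}
({\cal H}_0-E(\infty))\chi=({\cal U}-\bar U)S ,
\end{equation}
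and projection on $S$ identifies the constant $\bar U$ as the mean of ${\cal U}$ in the state $S$.

\paragraph{A reference function.}
In the sector define
\[
\psi=S+a\psi_1+a^2\psi_2,\qquad \psi_1=YS+\chi,\qquad \psi_2=\tfrac12Y^2S+Y\chi .
\]
The commutator and (\ref{chi}) give $({\cal H}_0-E(\infty))\psi_1=-\bar US$. With $E_a=E(\infty)-a\bar U$ this means
\begin{equation}\label{bulk}
({\cal H}_0-E_a)(S+a\psi_1)=a^2\bar U\psi_1 .
\end{equation}
Next write $Y=d_j+Y_j$, where $Y_j$ is tangent to $W_j$. Both $S$ and $\chi$ are odd across $W_j$. On this wall we therefore have $YS=d_jS$, $Y\chi=d_j\chi$ and $\frac12Y^2S=d_jY_jS=d_jYS$. Hence
\begin{equation}\label{walls}
S=0,\qquad \psi_1=d_jS,\qquad \psi_2=d_j\psi_1\qquad\text{on }W_j .
\end{equation}

Apply Green's formula to the part $S+a\psi_1$ in $q_g(\eta,\psi)$. The total contribution of $W_j$ is
$\frac12\int_{W_j}\bar\eta\,[g\psi-d_j(S+a\psi_1)]$,
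which vanishes by (\ref{walls}). Using (\ref{bulk}), we find for every $\eta$ of finite energy
\[
q_g(\eta,\psi)-E_a\langle\eta,\psi\rangle
=a^2\big[\bar U\langle\eta,\psi_1\rangle+q_0(\eta,\psi_2)-E_a\langle\eta,\psi_2\rangle\big].
\]
The right side is at most $Ca^2\|\eta\|_g$ in modulus. Choose $\eta=\psi^\perp$. For small $a$ we have $E_a\le E+\Delta/2$, so the left side is at least $c\|\psi^\perp\|_g^2$. Consequently
\begin{equation}\label{ref}
\|\psi^\perp\|_g\le Ca^2 .
\end{equation}

\paragraph{Comparison with the ansatz.}
Expand the operator in (\ref{strong}) as the finite sum $\sum_ma^mG_m$, where $G_m$ has order $m$. Then $G_1=Y$ and $G_2=\frac12Y^2-Z$, with the permutation-invariant operator $Z=\frac12\sum_{i<j}(\partial_j-\partial_i)^2$. Thus
\[
\Psi-\psi=\big[a(\chi_a-\chi)-a^2ZS\big]
+\Big[a^2Y(\chi_a-\chi)+\sum_{m\ge3}a^mG_mS+\sum_{m\ge2}a^{m+1}G_m\chi_a\Big].
\]
Mollification gives $\chi_a-\chi=O(a)$ in $X^2$, and $\chi_a=O(a^{3-m})$ in $X^m$ for $m\ge3$. The first bracket is $O(a^2)$ in $X^1$ and vanishes on the walls. The second is $O(a^3)$ in $X^1$, hence $O(a^{5/2})$ in $\|\cdot\|_g$ by (\ref{trace}).

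With (\ref{ref}) we obtain $\|\Psi^\perp\|_g\le Ca^2$. Since $\|\Psi\|\to\|S\|$, Eq.~(\ref{gap}) gives the energy error $O(g^{-4})$. In the remaining compact range of positive $g$, the bound $E_{\rm G}\le E(\infty)$ suffices. This completes the proof of Theorem~\ref{T1}(b).

\paragraph{A version of polynomial cost.}
If the exact contact condition is not required, the differential operator can be replaced by a shift of the ordered positions:
\begin{equation}\label{shift}
\Psi^{\rm sh}(x_1,\dots,x_N)=(S+\chi/g)(y_1,\dots,y_N),\qquad y_j=x_j+\frac{2j-N-1}{g}.
\end{equation}
This is the familiar hard-rod change of variables, with the negative length $-2/g$. Since $\Psi^{\rm sh}=\e^{aY}(S+a\chi)$ and $\chi\in X^3$, Taylor's formula gives $\Psi^{\rm sh}-\psi=O(a^3)$ in $X^1$. The energy error is again $O(g^{-4})$. Once the orbitals and the $f_{mn}$ are tabulated, one evaluation takes $O(N^4)$ operations, because Jacobi's identity gives all the required minors from one inverse matrix.

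\section{Large number of particles}

We now prove Theorem~\ref{T1}(c). A single determinant with $\Phi=1$ will be enough. By part (a) we may assume $0<g<\infty$.

\paragraph{One box.}
Following Gaudin \cite{Gaudin}, consider $n$ particles in $[0,\ell]$ without a potential, and the function
\begin{equation}\label{bethe}
\prod_{i<j}\big[(g+\partial_j)^2-\partial_i^2\big]\det[\sigma(k_mx_j)],\qquad \sigma=\sin\ \text{or}\ \cos .
\end{equation}
Up to a constant this is $GF$ with $\alpha=g$ and $\beta=1/g$. It obeys (\ref{contact}) and solves the free equation with energy $|k|^2/2$. By parity in $x_1$, it obeys the Dirichlet (sine) or Neumann (cosine) condition at $x_1=0$.

Expand the determinant along the column of $x_n$. On the term containing $\sigma(k_mx_n)$, the factors with $j=n$ act as $\prod_{l\ne m}[(g+\partial_n)^2+k_l^2]$. This operator rescales the wave and shifts its phase. The same boundary condition therefore holds at $x_n=\ell$ if
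\begin{equation}\label{roots}
k_m\ell+\sum_{l\ne m}\Big[\arctan\frac{k_m-k_l}{g}+\arctan\frac{k_m+k_l}{g}\Big]=\pi I_m,\qquad m=1,\dots,n .
\end{equation}
We take $I_m=m$ for the sine and $I_m=m-1$ for the cosine.

The left side of (\ref{roots}) is the gradient of $\ell|k|^2/2$ plus a convex function. Hence the solutions $k^{\rm Dir}$ and $k^{\rm Neu}$ exist, are unique, and satisfy $|k^{\rm Dir}-k^{\rm Neu}|\le\pi\sqrt n/\ell$. The convex function is invariant under permutations and sign changes, so $k_m$ and $k_m-k_l$ have the signs of $I_m$ and $I_m-I_l$. The determinant in (\ref{bethe}) is thus a nonzero sum of plane waves. The operator multiplies each of them by a nonzero number, so (\ref{bethe}) is a genuine eigenfunction. The two energies obey
\begin{equation}\label{DN}
\sqrt{E^{\rm Dir}_n}\le\sqrt{E^{\rm Neu}_n}+\frac\pi\ell\sqrt{\frac n2}.
\end{equation}
Moreover, $E_n^{\rm Neu}$ is the lowest Neumann eigenvalue. Indeed, it is an eigenvalue, it is continuous on $0<g\le\infty$, and it is the lowest one at $g=\infty$. The lowest level is separated from the others for all $g$.

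\paragraph{Many boxes.}
Divide the line into boxes $B_b$ of length $\ell$. Splitting the sector according to the occupation numbers gives
\begin{equation}\label{neumann}
E\ge\min_{\sum n_b=N}\ \sum_b\big[E^{\rm Neu}_{n_b}+n_b\inf_{B_b}V\big].
\end{equation}
Fix minimizing occupations. We claim that the product of the corresponding Dirichlet states is a limit of states (\ref{ansatz}).

Keep $\alpha=g$ and $\beta=1/g$. For each box take $n_b$ sine waves with its Dirichlet wave numbers, set to zero outside the box, with phases still to be chosen. Away from the ends of the boxes, the determinant of all these orbitals vanishes unless the occupations are $n_b$. In that case it is a product of determinants, one for each box.

Consider the factors of $G$ that join a particle $j$ to all particles $i$ of a box on its left. Their product is symmetric in the $\partial_i^2$. It therefore acts as $\prod_l[(g+\partial_j)^2+k_l^2]$, with the wave numbers of that left box. All particles of a given box receive the same one-body operator in this way. It multiplies each sine wave by a nonzero constant and shifts its phase, and we choose the initial phases to cancel the shifts. The factors of $G$ within each box then produce (\ref{bethe}).

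To make the orbitals smooth, let $\varphi$ in (\ref{J}) be a cutoff that vanishes within a distance $\tau$ of the ends of the boxes, equals one beyond $2\tau$, and has slope $O(1/\tau)$. Modify the orbitals only where $\varphi=0$. The Dirichlet product is Lipschitz and vanishes at the ends of the boxes, so the energies converge as $\tau\to0$. This proves the claim, and with it
\[
E_{\rm G}\le\sum_b\big[E^{\rm Dir}_{n_b}+n_b\sup_{B_b}V\big].
\]
The assumption on $V'$ gives $\sup_{B_b}(V+\mu)\le\e^{\ell/L}\inf_{B_b}(V+\mu)$. Combining this with (\ref{DN}), (\ref{neumann}) and the Cauchy--Schwarz inequality yields (\ref{boxbound}).

\paragraph{The mean-field range.}
The bound (\ref{boxbound}) is useful when $E/N$ is large. In the opposite case we use a product of identical orbitals, which also belongs to the family.

Let $v(r)=\frac\eta2\e^{-\eta|r|}$, and let ${\cal H}_v$ be ${\cal H}$ with $\delta$ replaced by $v$. Every $f\in H^1(\mathbb R)$ satisfies $\int v\,|f-f(0)|^2\le\|f'\|^2/2\eta$. Hence, for $\tau>0$,
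\[
\int v|f|^2\le(1+\tau)\Big[|f(0)|^2+\frac{\|f'\|^2}{2\eta\tau}\Big],
\]
and the same holds with $\int v|f|^2$ and $|f(0)|^2$ interchanged. Summing over pairs, with $\eta=gN/2\tau^2$, gives
\[
{\cal H}_v\le(1+\tau)^2{\cal H},\qquad {\cal H}\le(1+\tau)^2{\cal H}_v .
\]
Let $\rho$ be the density of $\Psi_g$, and form the product state with orbital $\sqrt{\rho/N}$. It has the same trap energy as $\Psi_g$ and no larger kinetic energy \cite{HO}. Since $v$ is positive definite, the mean of $\sum_{i<j}v(x_i-x_j)$ in $\Psi_g$ is at least $\frac12\int\rho\,(v*\rho)-N\eta/4$. In the product state this mean is at most $\frac12\int\rho\,(v*\rho)$. The energy $E_{\rm H}$ of the product state therefore satisfies
\begin{equation}\label{hartree}
E_{\rm G}\le E_{\rm H}\le(1+\tau)^4E+(1+\tau)^2\frac{(gN)^2}{8\tau^2}.
\end{equation}

\paragraph{Joining the two ranges.}
In this paragraph the constants are independent of $N$. Put $\epsilon=E/N\ge e_0$ and $z=gN$. For $z\le\sqrt N$, Eq.~(\ref{hartree}) with $\tau=1$ gives $E_{\rm H}/N\le M=16\epsilon+\frac12$. At least half of the weight of the orbital then lies in the set $\{V\le2M\}$. Its interaction energy per particle is thus at least $z/(16\,|\{V\le2M\}|)$, and so
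\[
z\le16M\,|\{V\le2M\}| .
\]
It follows that $\epsilon\to\infty$ as $z\to\infty$ in this range. If $1+V\ge cx^2$, it also follows that $\epsilon\ge cz^{2/3}$.

For $z\le N^{3/7}$, use (\ref{hartree}) with $\tau=(z^2/N\epsilon)^{1/3}$. The relative error is at most $C\tau$, which tends to zero uniformly. For $z\ge N^{3/7}$, monotonicity of $E$ in $g$ shows that $\epsilon\to\infty$ uniformly. Then (\ref{boxbound}) with $\ell=\epsilon^{-1/4}$ bounds the relative error by $C\epsilon^{-1/4}$. This proves (\ref{uniform}).

Under the stronger assumptions of the theorem, the first range gives $C(z^{4/3}/N)^{1/3}\le CN^{-1/7}$. In the second range $\epsilon\ge cN^{2/7}$, and we may take $\mu=\epsilon$, $L=c\sqrt\epsilon$ and $\ell=1$. The relative error is then at most $C\epsilon^{-1/2}\le CN^{-1/7}$. Theorem~\ref{T1} is proved.

\section{Comparison with the best pair product}

It remains to prove Theorem~\ref{T2}. In this section bosonic functions are regarded as symmetric functions on $\mathbb R^N$. Choose two values $x_i^0,x_i^1$ for each of the first three coordinates, and keep the others fixed. Every factor in (\ref{J}) omits at least one of these three coordinates. Therefore
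\begin{equation}\label{cube}
\prod_{k+l+m\ \rm even}J(x_1^k,x_2^l,x_3^m,\dots)=\prod_{k+l+m\ \rm odd}J(x_1^k,x_2^l,x_3^m,\dots).
\end{equation}
This identity survives limits in $L^2$, since a subsequence converges almost everywhere.

Suppose that $\Psi_g$ is such a limit. By (\ref{gap}), this is the case if $E_{\rm pair}=E$. Put $\Lambda=\ln\Psi_g$ away from the walls. By (\ref{cube}) and continuity, $\partial_1\partial_2\Lambda$ does not depend on $x_3$, even when $x_3$ is moved past other particles. Symmetry then gives
\begin{equation}\label{K}
\partial_i\partial_j\Lambda=K(x_i,x_j)\qquad(i\ne j),
\end{equation}
with one symmetric function $K$, smooth off the diagonal.

\paragraph{Finite repulsion.}
Let $0<g<\infty$. Approach a simple wall point $x_1=x_2$ from the side $x_2>x_1$, with the other particles in any order, and put $d=\partial_2-\partial_1$. The condition $d\psi=g\psi$ is preserved by tangential derivatives and by multiplication with $\sum_iV(x_i)$. The Laplacian is $\frac12d^2$ plus tangential derivatives. The Schr\"odinger equation thus implies a second contact condition, $d^3\Psi_g=g\,d^2\Psi_g$. In terms of $\Lambda$ the two conditions read
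\begin{equation}\label{third}
d\Lambda=g,\qquad d^3\Lambda+2g\,d^2\Lambda=0 .
\end{equation}

By (\ref{K}), $d\,\partial_3\Lambda=K(x_2,x_3)-K(x_1,x_3)$. Differentiating the second condition in $x_3$ gives $4g\,\partial_xK(x,y)=0$ for all $x\ne y$. Since $K$ is symmetric, it is constant. In the sector we obtain
\[
\Lambda=\tfrac12K\Big(\sum_jx_j\Big)^2+\sum_j\Lambda_j(x_j).
\]
Now (\ref{third}) on $W_j$ gives first $\Lambda_{j+1}'-\Lambda_j'=g$ and then $\Lambda_j''=0$. So $\Psi_g$ is a function of the centre of mass times $\exp(\frac g2\sum_{i<j}|x_i-x_j|)$. This is not square integrable, and the contradiction proves part (a).

\paragraph{Infinite repulsion.}
Let $g=\infty$. Take a bounded interval and fix distinct $x_3,\dots,x_N$ outside its closure. As a function of the two remaining variables, $S=v_0(x_1)v_1(x_2)-v_1(x_1)v_0(x_2)$, where $v_0,v_1$ are combinations of orbitals. On the interval it vanishes only at $x_1=x_2$, and there to first order. Hence $t=v_1/v_0$ is an injective immersion into the projective line, and
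\[
K(x,y)=\frac{t'(x)t'(y)}{[t(x)-t(y)]^2}.
\]
The limit of $K-(x-y)^{-2}$ on the diagonal is one sixth of the Schwarzian derivative of $t$. So $K$ fixes $t$ up to a M\"obius map, and the maps on growing intervals can be matched to one injective immersion of the whole line. Its image is an open arc. After a further M\"obius map we may assume that $t'>0$ and that the image is $\mathbb R$ or $(0,\infty)$.

By (\ref{K}), the logarithm of $S/\prod_{i<j}[t(x_j)-t(x_i)]$ has no mixed derivatives in the sector. The ratio therefore equals $\prod_jw_j(x_j)$ there. It is smooth, positive and even across simple wall points, which forces all $w_j$ to be proportional to one function $w$. Thus $S\propto\det[w(x_j)t(x_j)^n]$. The lowest $N$ orbitals span the functions $w\,t^n$, $0\le n<N$.

It follows that the operator
\[
-2w^{-1}hw=P\partial_t^2+Q\partial_t+R,\qquad P=t'^2,\quad Q=t''+2t'\frac{w'}{w},\quad R=\frac{w''}{w}-2V,
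\]
preserves the polynomials in $t$ of degree below $N$. Since $N\ge3$, applying it to $1$, $t$ and $t^2$ shows that $R$, $Q$ and $P$ are polynomials. Denote their coefficients by $R_k,Q_k,P_k$. The part of the operator that raises the degree by $k$ maps $t^n$ to
\[
\big[P_{k+2}\,n(n-1)+Q_{k+1}\,n+R_k\big]\,t^{n+k}.
\]
The bracket must vanish whenever $0\le n<N\le n+k$. For $k\ge3$ this gives at least three roots, so all three coefficients vanish.

The integral $x=\int dt/\sqrt P$ must diverge at both ends of the image. Hence $\deg P\le2$, and $P=\kappa^2t^2$ if the image is $(0,\infty)$. The cases $k=2$ and $k=1$ now give $Q_3=R_2=0$ and $R_1=-(N-1)Q_2$. Therefore
\begin{equation}\label{wV}
\frac{w'}{w}=\frac{Q_2t^2+Q_1t+Q_0-t''}{2t'},\qquad 2V=\frac{w''}{w}+(N-1)Q_2\,t-R_0 .
\end{equation}
Up to affine changes of $t$ and translations of $x$, three cases remain. In each of them $w$ must be square integrable.
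\begin{itemize}
\item If $t=x$, then $\ln w$ is a polynomial with cubic term $Q_2x^3/6$. So $Q_2=0$ and $V$ is harmonic.
\item If $t=\sinh\kappa x$, then $\ln w=Q_2\sinh(\kappa x)/2\kappa^2+O(1+|x|)$. So $Q_2=0$, and (\ref{wV}) makes $V$ bounded. This is not a trap.
\item If $t=\e^{\kappa x}$, then $\ln w$ equals $(Q_2\e^{\kappa x}-Q_0\e^{-\kappa x})/2\kappa^2$ plus an affine function. So $Q_2\le0\le Q_0$, and an equality would leave $V$ bounded on one side. After a translation and a rescaling of $t$, we have $Q_0=-Q_2=\kappa^2A$ and $w=\exp(-A\cosh\kappa x+B'\kappa x)$. Equation (\ref{wV}) becomes (\ref{razavy}) with $B=B'+(N-1)/2$.
\end{itemize}

Conversely, the harmonic case is classical. For the potential (\ref{razavy}) and the above $w$ we have
\[
P=\kappa^2t^2,\qquad Q=\kappa^2\big[A+(2B'+1)t-At^2\big],\qquad R=R_0+(N-1)\kappa^2At .
\]
This operator preserves the polynomials of degree below $N$. Hence $\det[w\,t^n]$ is an eigenfunction of ${\cal H}_0$. It is positive in the sector, so it is the ground state:
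\begin{equation}\label{exactpair}
\Psi_\infty\propto\prod_i\e^{-A\cosh\kappa x_i+B\kappa x_i}\prod_{i<j}\Big|\sinh\frac{\kappa(x_i-x_j)}{2}\Big| .
\end{equation}
This proves part (b).

For $B=0$ the potential (\ref{razavy}) is Razavy's \cite{Razavy}, a double well if $A<N/2$. States of the type (\ref{exactpair}) are known from Calogero--Sutherland models \cite{IM,KW}, where the pair factor is assumed to depend on the distance only. Part (b) shows that, for $N\ge3$, the general pair factor of Ref.~\cite{KKPS} produces no further exact cases.

\paragraph{Size of the error.}
The $L^2$ distance from $\Psi_g$ to the set of pair products is continuous in $g$. We have shown that it is positive on $[1,\infty)$, and also at $g=\infty$ unless the trap is one of those in part (b). By (\ref{gap}), this proves part (c) for all other traps. For the exceptional traps it remains to exclude that the distance is $o(a)$ along a sequence $a=1/g\to0$.

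Suppose that it is. By (\ref{ref}) there are then pair products
\[
J=|S|\,(1+a\nu)+o(a),
\]
where $\nu$ is the symmetric extension of $\psi_1/S=Y\ln S+\chi/S$. Along a subsequence the expansion holds almost everywhere. Since $|S|$ itself obeys (\ref{cube}), the first order of that identity says that the alternating sum of $\nu$ over the eight points vanishes almost everywhere.

Work near a simple wall point with $x_1=x_2<x_3<\dots<x_N$, and put $r=x_2-x_1$. Let $\omega$ be the logarithmic derivative of the pair factor of $S$, that is, $\omega(r)=1/r$ or $\omega(r)=\frac\kappa2\coth\frac{\kappa r}{2}$. On the two sides of the wall, $Y$ is represented by $\sgn(r)\,d_1+Y_1$, and $Y_1\ln|S|$ is smooth. Terms of $\nu$ that omit one of $x_1,x_2,x_3$ cancel in the alternating sum. After they are dropped, there remains
\begin{equation}\label{kink}
\sgn(r)\,\big[\omega(x_2-x_3)-\omega(x_1-x_3)\big]+\frac{\chi}{S}+\text{a smooth function}.
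\end{equation}
Here $S/r$ is smooth and nonzero. Also, $\chi/r=\int_0^1(\partial_r\chi)(\tau r)\,d\tau$ is locally in $H^2$, because $\chi\in X^3$ is odd in $r$ and $\int_0^1\tau^{-1/2}d\tau<\infty$.

The vanishing of the alternating sum means that $\partial_1\partial_2$ of (\ref{kink}) is a distribution independent of $x_3$. But this distribution is a locally square-integrable function plus $-2\omega'(x_1-x_3)\,\delta(r)$, and $\omega'$ is not constant on any interval. This contradiction completes the proof of Theorem~\ref{T2}.

\section{Conclusions}

Multiplying a pair product by a Gaudin-transformed determinant makes the variational scheme exact at infinite repulsion for any number of particles and any trap. With pair functions obtained from the linear two-body equations (\ref{pairfun}), the energy error at strong repulsion is $O(g^{-4})$. The best pair product has an error of at least $c\,g^{-2}$ even in a harmonic trap, because it misses the three-body cusp in (\ref{kink}). In the double wells (\ref{dw}) its error does not vanish at all. The same enlarged family gives the asymptotically exact energy as $N\to\infty$, uniformly over the whole crossover.

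Some limitations should be stated. The constant in (\ref{main}) depends on $N$ and on the trap. For a few particles at intermediate coupling the family is never worse than a pair product, but we have not quantified the gain, and no numerical tests are reported. The operator $G$ is expensive to apply for large $N$, and the inexpensive form (\ref{shift}) is controlled only at strong repulsion. Finally, Theorem~\ref{T2} concerns fixed $N$. It does not decide whether the relative error of the best pair product persists as $N\to\infty$.

\end{document}
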